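\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}

\title{Interim Monitoring in Sequential Multiple Assignment Randomized Trials with an Estimated Singular Covariance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive treatment strategies in a sequential multiple assignment randomized trial (SMART) can be monitored with a global Wald statistic. Wu, Wang and Wahed showed that when the covariance matrix is known, the successive statistics have a multivariate chi-square law whose degrees of freedom $\nu$ equal the rank of the covariance of the contrasts. We find the joint limit when the covariance is estimated, for any number of stages and any finite family of strategies. Their law remains correct if and only if the null covariance of the strategy estimators is nonsingular. With a robust covariance estimator, each statistic is nevertheless always asymptotically chi-square, with degrees of freedom $r$ given by a formula in terms of partitions of the strategies. In the standard design with eight strategies, $\nu=5$ and $r=7$. Multivariate chi-square boundaries with $r$ degrees of freedom are never conservative, and we characterize the designs in which they are exact. We also treat local alternatives and give procedures with the correct asymptotic level.
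\end{abstract}

\section{Introduction}

A sequential multiple assignment randomized trial (SMART) randomizes patients at several decision points, so that one study can compare many adaptive treatment strategies (ATSs) \citep{murphy}. The strategy means are often estimated by normalized inverse probability weighting and compared by a global Wald test \citep{ko}. Because strategies share treatment paths, the null covariance matrix $\Sigma_0$ of the estimators is frequently singular.

\citet{wu} introduced interim monitoring for this test, using a generalized inverse. Their Theorem~1 assigns the statistic a $\chi^2_\nu$ null law, where $\nu$ is the rank of the covariance of the contrasts. Their Theorem~2 takes the covariance as known and shows that the successive statistics have a multivariate $\chi^2$ law of Wishart type. This law also underlies the sequential $\chi^2$ tests of \citet{jt}. Later, \citet{manschot} incorporated patients with incomplete follow-up, \citet{td} constructed a logrank-type test, and \citet{wang} developed monitoring for survival outcomes. The last two papers also take the degrees of freedom from the rank of the limiting covariance.

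In practice the covariance is estimated, and consistency does not justify substituting the estimate into a generalized inverse. The standard theorem requires the estimated rank to converge to the limiting rank \citep{andrews}. At singular points, Wald statistics can have limits that are not chi-square \citep{drz,dx}. For the robust estimator used in SMARTs, we show that the rank condition fails whenever $\Sigma_0$ is singular. We know of no earlier determination of the resulting limit, even for a single analysis.

In this paper we determine that limit for every design. The small eigenvalues of the estimated covariance bring the chance imbalance of the randomization into the statistic. This adds degrees of freedom and can change the dependence between analyses. Section~\ref{s:fixed} treats one analysis. Section~\ref{s:im} gives the joint law, a sharp comparison with the Wishart-type law, and valid boundaries. Section~\ref{s:designs} applies the results to specific designs, and Section~\ref{s:disc} discusses their scope. Proofs are in the appendices.

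\section{SMART Design and Inference}\label{s:fixed}

\subsection{Notation}

Consider $L$ strategies, which may have any number of stages and may depend on covariates. Let $Y$ be the outcome. The weight $W_d$ is the indicator that a patient's treatments agree with strategy $d$, divided by the product of the known randomization probabilities. With $W=(W_1,\dots,W_L)^T$, we have $EW=\one$, and the vector of strategy means is $\mu=E(WY)$. We assume that $L\ge2$ and that no two strategies have almost surely equal weights. The null hypothesis is $H_0:C\mu=0$, where $C$ has full row rank and kernel $\R\one$.

Products and quotients of vectors in $\R^L$ are taken coordinatewise. Let $\cL\subset\R^L$ be the linear span of the support of $W$. It contains $\one$ and $\mu$. Put $\cL_0=\cL\cap\one^\perp$ and $\nu=\dim\cL_0$, and let $P$ be the orthogonal projection onto $\cL_0$. The set
\[
\cM=\{g\in\R^L:g\cL\subset\cL\}
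\]
is an algebra with $\one\in\cM\subset\cL$. It therefore consists of the vectors that are constant on each part of some partition of the strategies. We call these parts \emph{blocks} and write $c=\dim\cM$ for their number. For a positive definite operator $H$, write $\|x\|_H^2=x^TH^{-1}x$.

\subsection{Observed data and estimators}

From $N$ patients with complete follow-up, compute
\begin{equation}\label{e:est}
\hat\mu=\frac{\sum_iW_iY_i}{\sum_iW_i},\qquad
\hat\Sigma=\frac1N\sum_{i=1}^N\phi_i\phi_i^T,\qquad
\phi_i=\frac{W_i(Y_i\one-\hat\mu)}{g}.
\end{equation}
Here $g$ is any random element of $\cM$ that tends to $\one$ in probability. One choice is $g=\one$. Equation~(7) of \citet{wu} corresponds to $g_d=\kappa_jn_j/N$, where strategy $d$ starts with treatment $j$, which is assigned with probability $1/\kappa_j$ and received by $n_j$ patients.

Their Equation~(6) uses the divisor $n_j(n_j-1)$ in place of $n_j^2$ on the diagonal only. This small change affects the limit, so we also study
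\begin{equation}\label{e:ridge}
\hat\Sigma^D=\hat\Sigma+N^{-1}D_N,
\end{equation}
where the symmetric matrix $D_N$ tends in probability to a positive definite matrix $D$. Their Equations~(6) and (7) together are the case of diagonal $D$ with $D_{dd}=\kappa_j\Sigma_{0,dd}$.

Analyses take place at times $t_1,\dots,t_M$, with prespecified sample sizes $n_{t_1}<\dots<n_{t_M}=n$.

\begin{assumption}\label{a}
For each $n$, the pairs $(W_i,Y_i)$ are independent and identically distributed, $EW=\one$, and $\cL$ does not depend on $n$. For a constant $\theta$, put $V=W(Y-\theta)$. The variables $\|V\|^2+\|W\|^2$ are uniformly integrable, and the second moment matrix of $(V,W)$ tends to a matrix $H$ that is positive definite on $\cL\times\cL$. Finally, $\sqrt n(\mu-\theta\one)\to h$ and $n_{t_m}/n\to\tau_m$, with $0<\tau_1<\dots<\tau_M=1$.
\end{assumption}

The assumption holds for any fixed null law with $E\{(1+\|W\|^2)(1+Y^2)\}<\infty$ and $\mathrm{var}(Y\mid W)>0$ almost surely. Indeed, if $x^TV+y^TW=0$ almost surely, taking the conditional variance gives $x^TW=0$, and then $y^TW=0$.

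The null covariance $\Sigma_0$ is the upper left block of $H$. Its range is $\cL$, so $\nu=\rank(C\Sigma_0C^T)$, as in \citet{wu}. On $\cL_0\times\cL_0$ define
\[
\Gamma=(P\oplus P)H(P\oplus P)=
\begin{pmatrix}\Gamma_{11}&\Gamma_{12}\\ \Gamma_{21}&\Gamma_{22}\end{pmatrix}.
\]
Write $\Gamma_{11\cdot2}=\Gamma_{11}-\Gamma_{12}\Gamma_{22}^{-1}\Gamma_{21}$ and $\Gamma_{22\cdot1}=\Gamma_{22}-\Gamma_{21}\Gamma_{11}^{-1}\Gamma_{12}$, and set
\[
\delta=\|Ph\|_{\Gamma_{11}}^2,\qquad \delta^*=\|Ph\|_{\Gamma_{11\cdot2}}^2\ge\delta .
\]
Thus $\delta$ is the noncentrality parameter of the test with known covariance. Both $\delta$ and $\delta^*$ vanish under $H_0$.

\subsection{Hypothesis testing}

The global statistic is
\[
T=N(C\hat\mu)^T(C\hat\Sigma C^T)^-(C\hat\mu),
\]
where the minus sign denotes a generalized inverse. Let $T^D$ be the same statistic with $\hat\Sigma^D$. For a set $B$ of strategies, let $\Sigma_0[B]$ be the corresponding principal submatrix, and define
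\begin{equation}\label{e:r}
r=\min_{\mathcal P}\Big\{\sum_{B\in\mathcal P}\big(2\rank\Sigma_0[B]-1\big)\Big\}-1.
\end{equation}
The minimum is over all partitions $\mathcal P$ of $\{1,\dots,L\}$. The number $r$ depends only on $\cL$.

\begin{theorem}\label{t:one}
Suppose Assumption~\ref{a} holds, and compute $T$ at analysis $m$.
\begin{enumerate}
\item[(a)] With probability tending to one, $T$ does not depend on the generalized inverse, and $\rank(C\hat\Sigma C^T)=r$. Moreover $\nu\le r\le2\nu+1-c$, and $r=\nu$ if and only if $\Sigma_0$ is nonsingular.
\item[(b)] Under $H_0$, $T$ converges in distribution to $\chi^2_r$.
\item[(c)] Under local alternatives, $T$ has a limit that lies between the noncentral laws $\chi^2_r(\tau_m\delta)$ and $\chi^2_r(\tau_m\delta^*)$ in stochastic order. In particular, the limit is $\chi_r^2(\tau_m\delta)$ if $\Gamma_{12}=0$.
\end{enumerate}
\end{theorem}

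The correct degrees of freedom are therefore the rank of the estimated matrix, even though $r-\nu$ of its nonzero eigenvalues tend to zero. The proof is in Appendix~\ref{ap:main}.

\section{Interim Monitoring with Estimated Covariance}\label{s:im}

For $x\in\R^L$, let $S(x)=\{\beta\in\cL:x\beta\in\cL\}$. For $a,e\in\cL_0$, define
\begin{equation}\label{e:K}
S_\infty(a,e)=\lim_{\varepsilon\to0,\ \varepsilon\ne0}
S\Big(\frac{a}{\one+\varepsilon e}\Big),\qquad K(a,e)=PS_\infty(a,e).
\end{equation}
Lemma~\ref{l:alg} shows that this limit of subspaces exists outside the zero set of a nonzero polynomial. Section~\ref{s:designs} computes it for SMARTs with categorical responses.

For $X=(Z,G)\in\cL_0\times\cL_0\cong\R^{2\nu}$, put
\begin{equation}\label{e:coord}
a=\Gamma_{11}^{1/2}Z,\qquad e=\Gamma_{21}\Gamma_{11}^{-1}a+\Gamma_{22\cdot1}^{1/2}G,
\end{equation}
and define
\begin{align}
f(X)&=\|Z\|^2+\min_{\beta\in K(a,e)}\|G-\Gamma_{22\cdot1}^{-1/2}\beta\|^2,\label{e:f}\\
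f_D(X)&=\|Z\|^2+\min_{\beta\in\cL_0,\ \ell\in\cL}
\big\{\|G-\Gamma_{22\cdot1}^{-1/2}\beta\|^2+\|\ell-a\beta\|_D^2\big\}.\label{e:fD}
\end{align}
The vector $Z$ represents the standardized contrasts. The vector $G$ represents the imbalance $\bar W-\one$ of the weights, after regression on $Z$.

Let $\Lambda$ be the symmetric matrix with $\Lambda_{mm'}=\sqrt{\tau_m/\tau_{m'}}$ for $m\le m'$. For boundaries $b=(b_1,\dots,b_M)$, write
\[
\Psi_k(b)=\Pr(\|\zeta_m\|^2\le b_m\text{ for all }m),\qquad
(\zeta_1,\dots,\zeta_M)\sim N(0,\Lambda\otimes I_k).
\]
This is the distribution function of the Wishart-type law with $k$ degrees of freedom. The boundaries of \citet{wu} solve $\Psi_\nu(b)=1-\alpha$.

\begin{theorem}\label{t:joint}
Suppose Assumption~\ref{a} holds. Let $\eta$ be the point $X$ corresponding to $(a,e)=(Ph,0)$ in \eqref{e:coord}. Let $(X_1,\dots,X_M)$ be normal with $EX_m=\sqrt{\tau_m}\,\eta$ and covariance $\Lambda\otimes I_{2\nu}$.
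\begin{enumerate}
\item[(a)] The following joint convergences in distribution hold:
\[
\big(T(t_m)\big)_{m\le M}\Rightarrow\big(f(X_m)\big)_{m\le M},\qquad
\big(T^D(t_m)\big)_{m\le M}\Rightarrow\big(f_D(X_m)\big)_{m\le M}.
\]
\item[(b)] Under $H_0$, for every $M\ge2$ and every choice of finite positive boundaries,
\begin{equation}\label{e:comp}
\lim_{n\to\infty}\Pr\{T(t_m)>b_m\text{ for some }m\}\ \ge\ 1-\Psi_r(b).
\end{equation}
If $r=2\nu+1-c$, equality holds for all such $b$. Otherwise the inequality is strict for all such $b$.
\item[(c)] Almost everywhere, $\|Z\|^2\le f_D(X)\le f(X)$. If $\Sigma_0$ is nonsingular, all three are equal. If $\Sigma_0$ is singular, then for almost every $Z$ the difference $f_D(X)-\|Z\|^2$ is a nonzero positive semidefinite quadratic form in $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c}
For either $T$ or $T^D$, the limiting joint null law is $\Psi_\nu$ if and only if $\Sigma_0$ is nonsingular. If $\Sigma_0$ is singular, every finite positive boundary with $\Psi_\nu(b)=1-\alpha$ has asymptotic type I error strictly greater than $\alpha$.
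\end{corollary}

Both results are proved in Appendix~\ref{ap:main}. The main step is to show that $f(X)$ is a sum of $r$ squared coordinates of $X$ along orthonormal directions, each chosen using the preceding coordinates. This gives the $\chi^2_r$ marginals. Inequality \eqref{e:comp} then follows from a comparison for all such adaptive sums of squares (Lemma~\ref{l:comp}).

\subsection{Efficacy boundaries}

The level can be restored by changing either the boundaries or the statistic. Let $\hat\theta$ be the average of the coordinates of $\hat\mu$. Let $\hat\Gamma$ be the sample second moment matrix of $(PW_i(Y_i-\hat\theta),PW_i)$.

\begin{proposition}\label{p:valid}
Suppose Assumption~\ref{a} holds, and let $0<\alpha<1$.
\begin{enumerate}
\item[(a)] Fix a boundary shape $w_1,\dots,w_M>0$. Let $\hat x$ be the $1-\alpha$ quantile of $\max_mf(X_m)/w_m$, computed with $\eta=0$ and with $\hat\Gamma$ from the first analysis. Then the boundaries $b_m=\hat xw_m$ for $T$ have asymptotic level $\alpha$. The same holds for $T^D$, using $f_D$ and estimating $D$ by $D_N$.
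\item[(b)] Let
\[
T^*=N\big\|P\hat\mu-\hat\Gamma_{12}\hat\Gamma_{22}^{-1}P\bar W\big\|^2_{\hat\Gamma_{11\cdot2}}.
\]
In every design, the limiting joint null law of $(T^*(t_m))_{m\le M}$ is $\Psi_\nu$. Under local alternatives, $T^*(t_m)\Rightarrow\chi^2_\nu(\tau_m\delta^*)$.
\end{enumerate}
\end{proposition}

Part (b) is the classical regression adjustment for a known moment condition, here $EW=\one$; see \citet{hansen}. It allows the boundary tables of \citet{wu} to be used unchanged. At fixed level and noncentrality, the power of a chi-square test decreases with its degrees of freedom \citep{dp}. Hence, by Theorem~\ref{t:one}(c), at any single analysis $T^*$ has at least the local power of the correctly calibrated $T$.

\section{Application to SMART Designs}\label{s:designs}

\subsection{Designs with categorical responses}

Call a SMART \emph{finite} if it has finitely many stages, treatments and response categories, and its randomization probabilities depend only on the preceding treatments and responses. We omit paths of probability zero and compare all embedded strategies.

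A block is a \emph{$u\times v$ layout}, with $2\le u\le v$, if its strategies can be indexed by $\{1,\dots,u\}\times\{1,\dots,v\}$ so that the restriction of $\cL$ consists of all additive arrays $a_1(k)+a_2(l)$. For example, an initial arm is such a block when its responders are randomized among $u$ final treatments and its non-responders among $v$.

\begin{proposition}\label{p:tree}
In a finite SMART, let $c_2$ be the number of blocks that are $2\times v$ layouts. For almost every $(a,e)$, the space $S_\infty(a,e)$ is spanned by the indicators of the blocks and, for each $2\times v$ layout, the vector equal to $a_1(k)-a_2(l)$ on that block and zero elsewhere. Consequently
\[
r=2\nu+1-c-c_2 .
\]
For $M\ge2$, the limiting joint null law of $T$ is $\Psi_r$ if and only if $c_2=0$.
\end{proposition}

Table~\ref{tab} gives examples. Its first two rows are the four-strategy RAPID design and the EXTEND-type design considered by \citet{wu}.

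\begin{table}[ht]
\centering
\caption{Designs with two initial treatments. The last column is the limiting size of a single test that compares $T$ with the upper 5\% point of $\chi^2_\nu$.}\label{tab}
\medskip
\begin{tabular}{lrrrcc}
\toprule
Later randomization & $L$ & $\nu$ & $r$ & Joint law $\Psi_r$ & Size\\
\midrule
Non-responders only, two options & 4&3&3&yes&0.05\\
Two response groups, two options each & 8&5&7&no&0.14\\
Three response groups, two options each &16&7&13&yes&0.37\\
Two response groups, three options each &18&9&17&yes&0.46\\
Three stages, binary responses and options &128&21&41&yes&0.82\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The design with eight strategies}

Suppose that in initial arm $j$ a patient responds with probability $\pi_j$. Responders receive $B_k$ with probability $p_k$, and non-responders receive $C_l$ with probability $q_l$, for $j,k,l=1,2$. To obtain a short formula, let $Y$ be independent of the treatment and response path, and scale it to have variance one.

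For an additive array on arm $j$, let $\Delta_B$ and $\Delta_C$ be the differences in $k$ and in $l$. On that arm $\cL^\perp$ is spanned by $s=(1,-1,-1,1)^T$, and
\[
s^T(a\beta)=\Delta_Ba\,\Delta_C\beta+\Delta_Ca\,\Delta_B\beta .
\]
Here $\Gamma_{12}=0$ and $\Gamma_{11}=\Gamma_{22}$. The differences $\Delta_BW$ and $\Delta_CW$ are uncorrelated within and between arms. Their variances are $v_B=\kappa_j\pi_j/(p_1p_2)$ and $v_C=\kappa_j(1-\pi_j)/(q_1q_2)$. For the estimator of \citet{wu}, $s^TDs=2\kappa_j(v_B+v_C)$.

Use the standardized differences as four coordinates of $Z$ and of $G$, and call the fifth coordinate of $Z$ by the name $Z_0$. Put
\[
U_j=Z_{jB}^2+Z_{jC}^2,\qquad
\xi_j=\frac{Z_{jB}G_{jC}+Z_{jC}G_{jB}}{\sqrt{U_j}},\qquad
\gamma_j=2\Big(\frac{p_1p_2}{\pi_j}+\frac{q_1q_2}{1-\pi_j}\Big).
\]
The minimizations in \eqref{e:f} and \eqref{e:fD} reduce to one dimension in each arm and give
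\[
f=Z_0^2+\sum_{j=1}^2(U_j+\xi_j^2),\qquad
f_D=Z_0^2+\sum_{j=1}^2\Big(U_j+\frac{U_j}{U_j+\gamma_j}\,\xi_j^2\Big).
\]
At one analysis, $Z_0,\xi_1,\xi_2$ are standard normal, $U_1,U_2$ are $\chi^2_2$, and all five are independent. When every probability is $1/2$, $\gamma_j=2$ and $Ef_D\approx5.81$. As both second-stage randomizations become increasingly unequal, $\gamma_j\to0$ and the law of $f_D$ tends to $\chi^2_7$.

\section{Discussion}\label{s:disc}

Estimating the covariance changes the law of the monitoring statistics exactly when the null covariance is singular. In those designs we recommend $T^*$, because its boundaries involve no nuisance parameters.

The limit is sensitive to the form of the estimator, as the difference between $f$ and $f_D$ shows. Another natural choice in \eqref{e:est} is $g=\bar W$, which usually lies outside $\cM$. The argument of Appendix~\ref{ap:main}, with $v_N=\sqrt N(\bar V,0)$, then gives the limit $\min_{\beta\in K(a,e)}\|(a,-\beta)\|^2_\Gamma$. This is at least $\|Z\|^2$, with equality when $\Gamma_{12}=0$.

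Our results are asymptotic, and we report no simulations. \citet{wu} observed rejection rates near 5\% for $n\le500$, and we have not reproduced that study. Their proposed inflation factor $n/(n-21)$ reduces rejection at those sample sizes but does not change the limit. A numerical inverse that discards small eigenvalues, or weights based on observed second-stage proportions, would give a statistic different from those analyzed here. We have also assumed complete follow-up at each analysis, and we make no claim about the logrank-type statistics cited in the introduction.

\appendix

\section{The limiting subspaces}

Let $Q$ be the orthogonal projection onto $\cL^\perp$, and let $\av x$ be the average of the coordinates of $x$. For $x,y\in\cL$, whenever the denominators are nonzero,
\begin{equation}\label{e:norm}
\frac xy=\frac{\av x}{\av y}\one+\frac1{\av y}\cdot
\frac{Px-(\av x/\av y)Py}{\one+Py/\av y}.
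\end{equation}
The space $S(x)$ is unchanged if $x$ is multiplied by a nonzero scalar or shifted by a multiple of $\one$.

For a curve $m(\varepsilon)$ in $\R^L$ that is analytic near zero, and for $k\ge0$, define
\[
S_k[m]=\{\beta(0):\beta(\varepsilon)\text{ is an analytic curve in }\cL,\ Q(m\beta)=O(\varepsilon^k)\}.
\]
This space depends only on $m$ modulo $\varepsilon^k$. It is unchanged when $m$ is replaced by $s(\varepsilon)m+s'(\varepsilon)\one$, for analytic scalars $s,s'$ with $s(0)\ne0$.

\begin{lemma}\label{l:alg}
There is a set $\cO\subset\cL_0\times\cL_0$, the complement of the zero set of a nonzero polynomial, on which there are subspaces $\cL=S_0(a,e)\supset S_1(a,e)\supset\cdots$. They are continuous in $(a,e)$, have constant dimensions, and coincide with a subspace $S_\infty(a,e)$ for all large $k$. For $(a,e)\in\cO$:
\begin{enumerate}
\item[(i)] If $(a',e',\varepsilon)\to(a,e,0)$ with $\varepsilon\ne0$, then $S(a'/(\one+\varepsilon e'))$ eventually has the dimension of $S_\infty(a,e)$ and converges to it.
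\item[(ii)] For every analytic curve $(a(\varepsilon),e(\varepsilon))$ in $\cL_0\times\cL_0$ starting at $(a,e)$,
\[
S_k(a,e)=S_k\big[a(\varepsilon)/(\one+\varepsilon e(\varepsilon))\big].
\]
In particular, $\cM\subset S_\infty(a,e)\subset S_1(a,e)=S(a)$.
\item[(iii)] If $(a,e')\in\cO$ and $e'-e\in S_k(a,e)$, then $S_{k+1}(a,e')=S_{k+1}(a,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the linear map
\[
F:\cL\to\cL^\perp,\qquad F\beta=Q\{a\beta/(\one+\varepsilon e)\}.
\]
Its entries lie in the ring of rational functions of $(a,e,\varepsilon)$ whose denominators are not divisible by $\varepsilon$. This is a discrete valuation ring with prime element $\varepsilon$. The Smith normal form gives bases $(v_i)$ and $(w_i)$ over this ring, and integers $k_1,\dots,k_\rho\ge0$, such that
\[
Fv_i=\varepsilon^{k_i}w_i\quad(i\le\rho),\qquad Fv_i=0\quad(i>\rho).
\]
Set $k_i=\infty$ for $i>\rho$. Let $\cO$ be the set of $(a,e)$ at which no denominator in the two basis matrices or their inverses vanishes when $\varepsilon=0$. Near $(a,e,0)$, for $(a,e)\in\cO$, the $v_i$ and $w_i$ are analytic and form bases. Define
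\[
S_k(a,e)=\mathrm{span}\{v_i(a,e,0):k_i\ge k\}.
\]
For nearby points with $\varepsilon\ne0$, the kernel of $F$ is spanned by the $v_i$ with $i>\rho$. This proves (i).

Along the curve in (ii), write $\beta=\sum_ix_i(\varepsilon)v_i$. Then $F\beta=\sum_{i\le\rho}x_i\varepsilon^{k_i}w_i$. If this is $O(\varepsilon^k)$, then $x_i(0)=0$ whenever $k_i<k$. Conversely, $Fv_i=O(\varepsilon^k)$ whenever $k_i\ge k$. This proves the identity in (ii). For $g\in\cM$, the curve $\beta=g(\one+\varepsilon e)$ lies in $\cL$ and satisfies $F\beta=Q(ga)=0$, so $g\in S_\infty$.

For (iii), put $m=a/(\one+\varepsilon e)$. Choose an analytic $\beta$ in $\cL$ with $\beta(0)=e'-e$ and $Q(m\beta)=O(\varepsilon^k)$. Let $\ell=(I-Q)(m\beta)\in\cL$. Since
\[
a+\varepsilon\ell=m(\one+\varepsilon e+\varepsilon\beta)+O(\varepsilon^{k+1}),
\]
the curve $m'=(a+\varepsilon\ell)/(\one+\varepsilon e+\varepsilon\beta)$ equals $m+O(\varepsilon^{k+1})$. Hence $S_{k+1}[m']=S_{k+1}[m]$. By \eqref{e:norm}, up to a scalar factor tending to one and a multiple of $\one$, the curve $m'$ has the form in (ii), with starting point $(a,e')$. Applying (ii) to both curves proves (iii).
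\end{proof}

\section{Adaptive sums of squares}

A \emph{$k$-step rule} on a Euclidean space is a sequence of measurable maps
\[
u_1,\quad u_2(y_1),\quad\dots,\quad u_k(y_1,\dots,y_{k-1})
\]
whose values are orthonormal for every $y\in\R^k$. Applied to a point $x$, it produces the \emph{readings} $\xi_i=u_i(\xi_1,\dots,\xi_{i-1})^Tx$ and the sum $R(x)=\sum_i\xi_i^2$.

Write $\Phi_j(s;x)=\Pr\{\chi_j^2(s)\le x\}$. Here $\chi_j^2(s)$ is a mixture of $\chi^2_{j+2I}$, where $I$ is Poisson with mean $s/2$. We allow $j=0$, with $\chi_0^2=0$ \citep{siegel}. Additivity of these laws gives
\begin{equation}\label{e:add}
\Phi_j(s+z^2;x)=E\,\Phi_{j-1}(s;x-y^2),\qquad y\sim N(z,1),\quad j\ge1.
\end{equation}

\begin{lemma}\label{l:read}
Apply a $k$-step rule to $X\sim N(\eta,\sigma^2I)$. Given the preceding readings, $\xi_i\sim N(u_i^T\eta,\sigma^2)$. If $\sigma=1$, then $R(X)$ is stochastically at most $\chi^2_k(\|\eta\|^2)$, and it has law $\chi^2_k$ when $\eta=0$.
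\end{lemma}

\begin{proof}
The component of $X$ orthogonal to $u_1$ is spherical normal and independent of $\xi_1$. Conditioning on $\xi_1$ and iterating proves the first assertion, and hence the assertion for $\eta=0$.

Let $\sigma=1$, and put $s_i=\|\eta\|^2-\sum_{j\le i}(u_j^T\eta)^2\ge0$. By \eqref{e:add}, the sequence $\Phi_{k-i}(s_i;x-\sum_{j\le i}\xi_j^2)$, $0\le i\le k$, is a martingale. Therefore
\[
\Phi_k(\|\eta\|^2;x)=E\,\Phi_0(s_k;x-R(X))\le\Pr\{R(X)\le x\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:comp}
Let $(X_1,\dots,X_M)\sim N(0,\Lambda\otimes I)$, and let $R_1,\dots,R_M$ be the sums produced by arbitrary $k$-step rules, $k\ge1$. Then
\[
\Pr\{R_m(X_m)\le b_m\text{ for all }m\}\le\Psi_k(b).
\]
Suppose that $M\ge2$, that all $b_m$ are finite and positive, and that equality holds. Then there is a fixed orthogonal projection $\Pi$ of rank $k$ such that the sets $\{x:R_{M-1}(x)\le b_{M-1}\}$ and $\{x:\|\Pi x\|^2\le b_{M-1}\}$ agree almost everywhere.
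\end{lemma}

\begin{proof}
We use induction on $M$, writing $\Psi_k^{(M)}$ to show the number of analyses. Lemma~\ref{l:read} covers $M=1$. For $M\ge2$, put $X=X_{M-1}$, $\lambda=\sqrt{\tau_{M-1}/\tau_M}$ and $\sigma^2=1-\lambda^2$. Given $\mathcal X=(X_1,\dots,X_{M-1})$, we have $X_M\sim N(\lambda X,\sigma^2I)$. We will replace the last constraint by a constraint on $X$, with a randomized rule and a random threshold.

\emph{Random thresholds.} For $s\ge0$, let
\[
\psi_j(s;x)=\Phi_j(\lambda^2s/\sigma^2;x/\sigma^2).
\]
This function of $s$ is continuous and nonincreasing, and tends to zero. Thus there is a law $\vartheta_{j,x}$ on $\{-\infty\}\cup[0,\infty)$ that gives mass $\psi_j(s;x)$ to $[s,\infty)$. Throughout, replace a negative threshold by $-\infty$. By \eqref{e:add}, if $\Theta\sim\vartheta_{j,x}$ and $\xi$ is fixed, then $\Theta-\xi^2$ has the same law as $\Theta'$ in the experiment
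\begin{equation}\label{e:exp}
y\sim N(\lambda\xi,\sigma^2),\qquad \Theta'\mid y\sim\vartheta_{j-1,x-y^2}.
\end{equation}

\emph{A randomized rule.} Let $u_i$ be the directions of the $M$th rule. Draw $\Theta_0\sim\vartheta_{k,b_M}$ independently of $\mathcal X$. For $i=1,\dots,k$, set
\[
\xi_i=u_i(y_1,\dots,y_{i-1})^TX,\qquad \Theta_i=\Theta_{i-1}-\xi_i^2.
\]
Then draw $y_i$, using a new independent uniform variable, from the conditional law of $y$ given $\Theta'=\Theta_i$ in \eqref{e:exp}, with
\[
j=k-i+1,\qquad \xi=\xi_i,\qquad x=b_M-\sum_{l<i}y_l^2.
\]
We claim that
\begin{align*}
y_i\mid\mathcal X,y_1,\dots,y_{i-1}&\sim N(\lambda\xi_i,\sigma^2),\\
\Theta_i\mid\mathcal X,y_1,\dots,y_i&\sim\vartheta_{k-i,\;b_M-\sum_{l\le i}y_l^2}.
\end{align*}
The second statement holds for $i=0$. Suppose it holds for $i-1$, and condition on $\mathcal X,y_1,\dots,y_{i-1}$. Then $\xi_i$ is fixed and $\Theta_i$ has the marginal law of $\Theta'$. By construction, $(y_i,\Theta_i)$ has the joint law \eqref{e:exp}, which proves the claim.

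By Lemma~\ref{l:read}, given $\mathcal X$, the vector $y=(y_1,\dots,y_k)$ has the law of the readings of $X_M$. Put $R'=\sum_i\xi_i^2$. Then
\[
\Pr(R'\le\Theta_0\mid\mathcal X,y)=\Pr(\Theta_k\ge0\mid\mathcal X,y)
=\psi_0(0;b_M-\|y\|^2)=1\{\|y\|^2\le b_M\}.
\]
With $\mathcal E=\{R_m(X_m)\le b_m\text{ for }m\le M-2\}$, the probability to be bounded is therefore
\begin{equation}\label{e:three}
\Pr\{\mathcal E,\ R_{M-1}(X)\le b_{M-1},\ R'\le\Theta_0\}.
\end{equation}

\emph{The induction step.} Given $\Theta_0$ and the uniform variables, each $y_i$ is a function of $\xi_1,\dots,\xi_i$. Thus $R'$ is then produced by an ordinary $k$-step rule applied to $X$. In \eqref{e:three}, drop the last constraint when $\Theta_0\ge b_{M-1}$, and drop the middle constraint otherwise. The induction hypothesis bounds the result by
\[
E\,\Psi_k^{(M-1)}\big(b_1,\dots,b_{M-2},\min(b_{M-1},\Theta_0)\big).
\]
This expression does not depend on the rules. When all rules read the same $k$ fixed coordinates, $R'=R_{M-1}(X)$ and every step is an equality. Hence the expression equals $\Psi_k^{(M)}(b)$.

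\emph{Equality.} Equality forces
\begin{equation}\label{e:null}
\Pr\{\mathcal E,\ R'\le\Theta_0<b_{M-1}<R_{M-1}(X)\}=0.
\end{equation}
Let $\Pi_y$ project onto the span of the directions $u_i(y_1,\dots,y_{i-1})$, so that $R'=\|\Pi_yX\|^2$. The pair $(\mathcal X,y)$ has a positive density, and $\Pr(\mathcal E)>0$. When $\|y\|^2<b_M$, the function $\psi_0(\,\cdot\,;b_M-\|y\|^2)$ is strictly decreasing. Given $(\mathcal X,y)$, the variable $\Theta_0-R'$ therefore falls in every open subinterval of $(0,\infty)$ with positive probability.

It follows from \eqref{e:null} that, for almost every such $y$, the set $\{x:\|\Pi_yx\|^2<b_{M-1}\}$ is contained in $\{x:R_{M-1}(x)\le b_{M-1}\}$ up to a null set. By Lemma~\ref{l:read}, the two sets have the same standard normal measure. They therefore agree almost everywhere.
\end{proof}

\section{Proofs of Theorems \ref{t:one} and \ref{t:joint}}\label{ap:main}

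We use the following least squares identity. If $H$ is positive definite and $y$ is in the range of a linear map $A$, then for every generalized inverse
\begin{equation}\label{e:ls}
y^T(AHA^T)^-y=\min\{\|v\|_H^2:Av=y\}.
\end{equation}

The statistics are invariant under shifts of $Y$, so take $\theta=0$. Then $\hat\mu=\bar V/\bar W$. Let $\hat H$ be the sample second moment matrix of $(V,W)$, regarded as an operator on $\cL\times\cL$. Uniform integrability gives $\hat H\to H$ in probability and the Lindeberg condition. Hence $\sqrt N(\bar V,\bar W-\one)$ has a normal limit $(\tilde a,\tilde e)$, jointly over the analyses. The projected limits $(a,e)=(P\tilde a,P\tilde e)$ have means $(\sqrt{\tau_m}Ph,0)$ and covariance $\Lambda\otimes\Gamma$. They correspond to the $X_m$ under \eqref{e:coord} and lie in $\cO$ almost surely.

By Skorokhod's representation, we may suppose that these convergences, and those of $g$ and $D_N$, hold almost surely. It then suffices to find the pathwise limit at each analysis.

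\paragraph{The limit of $T$.}
Define $J(\ell,\beta)=(\ell-\hat\mu\beta)/g$ on $\cL\times\cL$. Then $\hat\Sigma=J\hat HJ^T$. Since $g\in\cM$, the vector
\[
v_N=\sqrt N\big(g\bar V,\ g(\bar W-\one)\big)
\]
lies in $\cL\times\cL$. It satisfies $Jv_N=\sqrt N\hat\mu$ and tends to $(\tilde a,\tilde e)$. By \eqref{e:ls}, for large $N$ and any generalized inverse, $T$ is the squared distance in $\|\cdot\|_{\hat H}$ from $v_N$ to
\begin{equation}\label{e:ker}
\ker(CJ)=\{(\hat\mu\beta+xg,\ \beta):x\in\R,\ \beta\in S(\hat\mu)\}.
\end{equation}
By \eqref{e:norm}, $S(\hat\mu)=S(a_N/(\one+N^{-1/2}e_N))$, where
\[
a_N=\sqrt N\Big(P\bar V-\frac{\av{\bar V}}{\av{\bar W}}P\bar W\Big)\to a,\qquad
e_N=\frac{\sqrt NP\bar W}{\av{\bar W}}\to e.
\]
Since $\hat\mu\to0$, Lemma~\ref{l:alg}(i) shows that \eqref{e:ker} converges to $\R\one\times S_\infty(a,e)$, with eventually constant dimension. This limit contains $\R\one\times\R\one$. Applying \eqref{e:ls} to $P\oplus P$ gives
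\[
T\to\min_{\beta\in K(a,e)}\|(a,e-\beta)\|^2_\Gamma=f(X).
\]

\paragraph{The limit of $T^D$.}
Apply \eqref{e:ls} to the map $(v,z)\mapsto C(Jv+z/\sqrt N)$ and the matrix $\hat H\oplus D_N$. The solutions of $C(Jv+z/\sqrt N)=\sqrt NC\hat\mu$ are
\[
v=v_N-(xg+\ell/\sqrt N,\ \beta),\qquad z=(\ell-\sqrt N\hat\mu\beta)/g,
\qquad (x,\ell,\beta)\in\R\times\cL\times\cL .
\]
The linear part of this parametrization converges to the injective map $(x,\ell,\beta)\mapsto(-x\one,-\beta,\ell-\tilde a\beta)$. The least squares minima therefore converge, and
\[
T^D\to\min_{x,\ell,\beta}
\big\{\|(\tilde a-x\one,\tilde e-\beta)\|_H^2+\|\ell-\tilde a\beta\|_D^2\big\}.
\]
Adding a multiple of $\one$ to $\tilde a$ or to $\beta$ changes $\tilde a\beta$ by an element of $\cL$. We may thus minimize over the multiples of $\one$ as before, obtaining $f_D(X)$. This proves Theorem~\ref{t:joint}(a).

\paragraph{The rank.}
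By \eqref{e:ker}, the rank of $C\hat\Sigma C^T$ is eventually
\begin{equation}\label{e:rank}
r'=2\nu+1-\dim S_\infty .
\end{equation}
By \eqref{e:norm} and Lemma~\ref{l:alg}(i), $\dim S_\infty$ is the dimension of $S(x/y)$ for generic $x,y\in\cL$. So $r'+1$ is the generic rank of the map $(\ell,\beta)\mapsto y\ell-x\beta$ on $\cL\times\cL$.

We use a theorem of \citet{lovasz}; \citet{rw} give a full proof. If $F_1,\dots,F_L$ are nonzero subspaces of a finite-dimensional real vector space and $\mathcal H$ is a generic hyperplane, then
\[
\dim\sum_d(F_d\cap\mathcal H)=
\min_{\mathcal P}\sum_{B\in\mathcal P}\Big(\dim\sum_{d\in B}F_d-1\Big),
\]
where $\mathcal P$ ranges over the partitions of $\{1,\dots,L\}$. We apply it as \citet{ly} did for planar rigidity. In the dual of $\cL\times\cL$, let $F_d$ be spanned by the coordinate functionals $\ell_d$ and $\beta_d$, and let $\mathcal H$ be the annihilator of $(x,y)$. Then $F_d\cap\mathcal H$ is spanned by $y_d\ell_d-x_d\beta_d$, and $\dim\sum_{d\in B}F_d=2\rank\Sigma_0[B]$. Hence $r'=r$.

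The inclusions $\cM\subset S_\infty\subset\cL$ give $\nu\le r\le2\nu+1-c$. If $r=\nu$, then $S(a)=\cL$ for a dense set of $a\in\cL_0$, so $\cL$ is an algebra. It contains $\one$ and separates the strategies, so $\cL=\R^L$. Conversely, $\cL=\R^L$ gives $S_\infty=\cL$ and $r=\nu$. This proves Theorem~\ref{t:one}(a).

\paragraph{The marginal law.}
Identify $\cO$ with its image in the coordinates $X=(Z,G)$, and put
\[
\cK_k(X)=\{0\}\times\Gamma_{22\cdot1}^{-1/2}PS_k(a,e).
\]
Then $f(X)$ is the squared distance from $X$ to $\cK_\infty(X)$, which has codimension $r$ by \eqref{e:rank}. Since $\one\in S_k$, we have $PS_k\subset S_k$. Lemma~\ref{l:alg}(iii) therefore says that
\begin{equation}\label{e:tower}
\cK_{k+1}\text{ is constant on }\{X+\cK_k(X)\}\cap\cO\qquad(X\in\cO).
\end{equation}

Construct a rule as follows. First read the $\nu$ coordinates of $Z$, which determine $X+\cK_0$. Once the readings determine $X+\cK_k(X)$, they determine $\cK_{k+1}(X)$ by \eqref{e:tower}. Next read the coordinates of $X$ in an orthonormal basis of $\cK_k(X)\cap\cK_{k+1}(X)^\perp$, and continue. The choices can be made measurable by evaluating $\cK_{k+1}$ at the first point in $\cO$ of a dense sequence in the current affine space, and applying Gram--Schmidt. If that affine space misses $\cO$, complete the rule by Gram--Schmidt from a fixed basis.

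This is an $r$-step rule whose sum equals $f$ on $\cO$. Since $\|\eta\|^2=\|(Ph,0)\|^2_\Gamma=\delta^*$, Lemma~\ref{l:read} gives Theorem~\ref{t:one}(b) and the upper bound in (c). The first $\nu$ squared readings sum to a $\chi^2_\nu(\tau_m\delta)$ variable. Each later squared reading is, conditionally on the earlier readings, stochastically at least $\chi^2_1$. This gives the lower bound.

\paragraph{The comparison.}
The limiting marginals are continuous, so the crossing probabilities converge. Lemma~\ref{l:comp} now gives \eqref{e:comp}. If $r=2\nu+1-c$, then $S_\infty=\cM$. In that case $f$ is the squared norm of a fixed projection of rank $r$, and equality holds.

Conversely, suppose equality holds for one finite positive $b$. By Lemma~\ref{l:comp}, $\{f\le b_{M-1}\}$ agrees almost everywhere with $\{\|\Pi X\|^2\le b_{M-1}\}$ for a projection $\Pi$ of rank $r$. By \eqref{e:K}, $f(sX)=s^2f(X)$ when $s>0$ and $X,sX\in\cO$. Scaling by positive rationals gives $f(X)=\|\Pi X\|^2$ almost everywhere, and hence on $\cO$ by continuity.

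By \eqref{e:tower} with $k$ large, $f$ is constant near $X$ on $X+\cK_\infty(X)$. Thus $\cK_\infty(X)\subset\ker\Pi$, and the dimensions agree. So $S_\infty$ is a fixed subspace. It lies in $S(a)$ for a dense set of $a\in\cL_0$, and hence lies in $\cM$. Therefore $r=2\nu+1-c$, which proves Theorem~\ref{t:joint}(b).

\paragraph{Theorem~\ref{t:joint}(c) and Corollary~\ref{c}.}
Restricting $\beta$ in \eqref{e:fD} to $K(a,e)\subset S(a)$ gives $f_D\le f$. If $\cL=\R^L$, then $K(a,e)=\cL_0$ and $f=\|Z\|^2$. In general, define the positive semidefinite operator $\Omega=\Omega(Z)$ on $\cL_0$ by
\[
w^T\Omega w=\min_{\ell\in\cL}\big\|\ell-a\,(\Gamma_{22\cdot1}^{1/2}w)\big\|_D^2 .
\]
Then $f_D=\|Z\|^2+G^T\Omega(I+\Omega)^{-1}G$, and $\Omega=0$ exactly when $a\in\cM$. If $\Sigma_0$ is singular, $\cL$ is not an algebra, so $\cM\cap\cL_0$ is a proper subspace of $\cL_0$. This proves (c).

In the singular case the added quadratic form is unbounded in $G$. Under $H_0$ there is therefore positive probability that $\|Z_m\|^2\le b_m$ for all $m$ while $f_D(X_1)>b_1$. Together with (c), this proves the corollary. \qed

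\section{Proofs of Propositions \ref{p:valid} and \ref{p:tree}}

\begin{proof}[Proof of Proposition~\ref{p:valid}]
The estimator $\hat\Gamma$ is consistent. For almost every $X$, the values $f(X)$ and $f_D(X)$ are continuous in $(\Gamma,D)$ at the true parameters, because $\cO$ is open and $K$ is continuous on it. The law of the maximum in (a) is therefore weakly continuous in these parameters. It has no atoms, by Theorems~\ref{t:one}(b) and \ref{t:joint}(c). Hence the estimated distribution function converges uniformly in probability. For every small $\varepsilon>0$, with probability tending to one, $\hat x$ lies between the true quantiles of orders $1-\alpha-\varepsilon$ and $1-\alpha+\varepsilon$. Theorem~\ref{t:joint}(a) gives (a).

For (b), $\sqrt N(P\hat\mu-\hat\Gamma_{12}\hat\Gamma_{22}^{-1}P\bar W)$ converges jointly over the analyses to $a-\Gamma_{12}\Gamma_{22}^{-1}e$. These limits are normal, with means $\sqrt{\tau_m}Ph$ and covariance $\Lambda\otimes\Gamma_{11\cdot2}$, and $\Gamma_{11\cdot2}$ is invertible on $\cL_0$.
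\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tree}]
On each complete path, $W$ is a positive multiple of the indicator of the strategies consistent with that path. Thus $\cL$ can be built backward through the design. At a randomization, the strategy set is the disjoint union of those of the branches, and $\cL$ is the direct sum of their spaces. At a response, the strategy set is their Cartesian product, and $\cL$ consists of the sums $\sum_ia_i$, where $a_i\in\cL^{(i)}$ depends only on coordinate $i$.

Discard factors with only one strategy. Then $\cL$ is a direct sum of pieces, each of which is a single strategy or a product of at least two nontrivial factors. The spaces $S_k$ split over these pieces by Lemma~\ref{l:alg}(ii). Single strategies need no further argument, so consider one product.

For generic $a=\sum_ia_i$, every $a_i$ is nonconstant. If $\beta=\sum_i\beta_i\in S(a)$, then $a\beta$ has no interaction between two different coordinates. In the tensor product of the function spaces modulo constants, this says
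\[
a_i\otimes\beta_j+\beta_i\otimes a_j=0\qquad(i\ne j).
\]
Hence $\beta_i=x_ia_i$ modulo constants, with $x_i+x_j=0$ for $i\ne j$. With three or more factors, all $x_i$ vanish and $S(a)$ consists of constants.

With two factors, $S(a)\subset\mathrm{span}(\one,a_1-a_2)$. Equality holds exactly when $a_1^2\in\cL^{(1)}$ and $a_2^2\in\cL^{(2)}$. For generic $a$ this requires both spaces to be algebras. Since they separate strategies, they then contain all functions, and the piece is a $u\times v$ layout. In every case, only constants lie in $S(a)$ for all $a$. The pieces are therefore exactly the blocks.

In a $2\times v$ layout, the map $F$ of Lemma~\ref{l:alg} goes from dimension $v+1$ to dimension $v-1$. Its kernel has dimension at least two, so $S_\infty=\mathrm{span}(\one,a_1-a_2)$.

Finally, let $u,v\ge3$, and suppose that $a_1-a_2\in S_2(a,e)$. The coefficient of $\varepsilon$ in Lemma~\ref{l:alg}(ii) gives
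\[
e(a_1^2-a_2^2)\in\cL+a\cL .
\]
For generic $a$, choose $x\in\R^u$ orthogonal to $\one$ and $a_1$, with $x^T(a_1^2)\ne0$. Choose a nonzero $y\in\R^v$ orthogonal to $\one$ and $a_2$. The functional $x\otimes y$ annihilates $\cL+a\cL$. Writing $e=e_1+e_2$, we obtain
\[
\{x^T(a_1^2)\}(y^Te_2)=(x^Te_1)\{y^T(a_2^2)\},
\]
which fails for almost every $e$. Thus $S_\infty$ consists of constants on this block. In total $\dim S_\infty=c+c_2$, and the remaining assertions follow from \eqref{e:rank} and Theorem~\ref{t:joint}(b).
\end{proof}

\end{document}
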